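\documentclass[fontsize=11pt,a4paper,DIV=12,numbers=enddot]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,thm-restate,xcolor}
\usepackage[colorlinks=true,allcolors=blue!60!black]{hyperref}

\newcommand{\defn}[1]{\textsl{\textcolor{blue!60!black}{#1}}}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\aff}{aff}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{\huge The Face Lattice of a Polytope\\ Need Not Be Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-50pt}

\begin{abstract}
\noindent\textbf{Abstract.}
For every $d\ge4$, we construct a $d$-polytope such that the cover graph of its face lattice has no Hamilton cycle, no Hamilton path, and no $2$-factor. This disproves a conjecture of Behrooznia, Brenner, Merino, M\"utze, Rieck, and Verciani in every dimension in which it was open. In dimension four, all $2$-faces of the counterexample can be triangles. Hence Lauff's theorem for simplicial polytopes does not extend to polytopes whose ridges are simplices. We show that it does extend to polytopes whose simplex facets cover all ridges and are connected in the dual graph.

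The obstruction is a degree count in a large family of facets that share their low-dimensional faces. We obtain such families by projecting products of polygons and segments, deformed both above and below the diagonal. Enlarging the projected polytope around these facets then leaves their faces with too few neighbors.
\end{abstract}

\section{Introduction}\label{sec:intro}

Can the faces of a polytope be listed cyclically so that consecutive faces are incident and differ in dimension by one? Such a listing is a Gray code~\cite{Mut23}, or equivalently a Hamilton cycle in the cover graph of the face lattice. Behrooznia, Brenner, Merino, M\"utze, Rieck, and Verciani~\cite[Conjecture~1]{BBM26} conjectured that one always exists. They proved this in dimension at most three and for many families of combinatorial polytopes. Lauff~\cite{Lau26} then proved it for all simplicial and all simple polytopes, and for polytopes in which just one facet is not a simplex. Moreover, the cover graph always has a perfect matching, by a result of Chari~\cite{Cha00}.

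In this paper, we show that the conjecture is false in every dimension $d\ge4$. The cover graph need not even have a spanning subgraph in which all degrees are two.

The reason is easiest to see in dimension four. Suppose that a facet is a hexagonal prism, and that each of its $18$ edges lies in only one $2$-face outside the prism. On a Hamilton cycle, these edges need $36$ neighbors, counted with multiplicity. The eight $2$-faces of the prism supply at most $16$, and the outside $2$-faces supply at most $18$. Thus the prism has to use its vertices at least twice. Each vertex can be used only twice in total. So there is no Hamilton cycle if the polytope has more such prisms than vertices. A prism has $12$ vertices, so it suffices to have $13$ edge-disjoint prisms of this kind through every vertex.

We produce this situation in two steps. First, we deform a product of many prisms and project it to $\R^4$ so that all copies of the factors become facets. Second, we enlarge the polytope, keeping these facets, until each of their edges lies in only one further $2$-face. The second step creates new vertices, but they are not adjacent to the edges that we count.

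In higher even dimensions, we multiply the prisms by polygons. In odd dimensions $d\ge7$, we use products of polygons and one further projection. Dimension five needs a different count, which involves edges and $3$-faces at the same time.

We complement the counterexamples by extending Lauff's theorem to polytopes that may have arbitrarily many facets that are not simplices. For this, we refine his two partitions of the face lattice into cubes.

Section~\ref{sec:results} contains the statements. Section~\ref{sec:prelim} collects the tools, and Section~\ref{sec:related} describes the earlier work on which we build. The proofs are in Section~\ref{sec:proofs}, and Section~\ref{sec:conclusion} lists some remaining questions.

\section{Results}\label{sec:results}

We write $\Lcal(P)$ for the \defn{face lattice} of a polytope $P$, including $\emptyset$ and $P$, and $\Gamma(P)$ for its \defn{cover graph}. A \defn{$2$-factor} is a spanning subgraph in which every vertex has degree two. Every Hamilton cycle is a $2$-factor.

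\begin{restatable}[Counterexamples]{theorem}{mainthm}\label{thm:main}
For every $d\ge4$, there is a $d$-polytope whose face lattice has a cover graph with no $2$-factor and no Hamilton path. For $d=4$, it can be chosen so that all its $2$-faces are triangles.
\end{restatable}

Together with the three-dimensional theorem of~\cite{BBM26}, this shows that the conjecture holds in dimension $d\ge1$ if and only if $d\le3$. It also fails if we only ask for a listing of almost all faces.

\begin{restatable}[Long paths]{corollary}{fractioncor}\label{cor:fraction}
For every $d\ge4$, there are a constant $\alpha_d>0$ and $d$-polytopes $P$ with arbitrarily many faces such that every path in $\Gamma(P)$ misses at least $\alpha_d|\Lcal(P)|$ faces.
\end{restatable}

By Theorem~\ref{thm:main}, it is not enough for Hamiltonicity that all ridges are simplices. The following stronger hypothesis is enough. The \defn{dual graph} of a polytope has the facets as vertices, with two facets adjacent if they share a ridge.

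\begin{restatable}[Many exceptional facets]{theorem}{positivethm}\label{thm:positive}
Let $P$ be a polytope of dimension $d\ge3$. Suppose that every ridge lies in a simplex facet, and that the simplex facets induce a connected subgraph of the dual graph. Then, for any distinct facets $F$ and $G$, the graph $\Gamma(P)$ has a Hamilton cycle containing the edges $\{F,P\}$ and $\{G,P\}$.
\end{restatable}

\begin{restatable}{corollary}{disjointcor}\label{cor:disjoint}
The conclusion of Theorem~\ref{thm:positive} holds for every polytope of dimension $d\ge3$ in which any two facets that are not simplices meet in a face of dimension at most $d-4$.
\end{restatable}

The results of~\cite{Lau26} on simplicial polytopes and on one exceptional facet are the cases with zero and one such facets.

\section{Preliminaries}\label{sec:prelim}

We refer to~\cite{Zie95} for the basic theory of polytopes, and write $[N]=\{1,\dots,N\}$.

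\subsection{Face Lattices and Degree Counts}

A nonempty face $A$ of a $d$-polytope lies in at least $d-\dim A$ facets. If equality holds, then the normals of these facets are linearly independent, and the faces containing $A$ correspond to the subsets of these facets. In a \defn{simple} polytope, equality holds for all nonempty faces. Sufficiently small changes to the facet inequalities of a simple polytope preserve its combinatorial type. Polarity does not change the cover graph.

Let $X$ and $Y$ be sets of faces of $P$. For $A\in X$, let $\out(A)$ be the number of neighbors of $A$ in $\Gamma(P)$ that are not in $Y$. The \defn{excess} of the pair is
\[
\exc(X,Y)=2|X|-2|Y|-\sum_{A\in X}\out(A).
\]
The next lemma is the easy direction of the classical criterion for factors of graphs~\cite{Tut52}.

\begin{lemma}\label{lem:excess}
If $\exc(X,Y)>0$, then $\Gamma(P)$ has no $2$-factor. Every path in $\Gamma(P)$ misses at least $\frac12\exc(X,Y)-1$ members of $X$.
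\end{lemma}
\begin{proof}
In a subgraph of maximum degree at most two, the degrees of the members of $X$ sum to at most $2|Y|+\sum_{A\in X}\out(A)=2|X|-\exc(X,Y)$. In a $2$-factor, they sum to $2|X|$. In a path missing $\mu$ members of $X$, they sum to at least $2|X|-2\mu-2$.
\end{proof}

\subsection{Projections}

Let $\pi$ be a surjective linear map defined on the ambient space of a full-dimensional polytope $Q$. A face $U$ of $Q$ is \defn{preserved} if $\pi$ is injective on $U$ and $\pi(U)$ is a face of $\pi(Q)$ whose preimage in $Q$ is $U$. Faces of preserved faces are preserved, and inclusions between preserved faces are the same in $Q$ and in $\pi(Q)$. We therefore identify preserved faces with their images.

Finitely many vectors \defn{positively span} a vector space if the cone that they generate is the whole space. Equivalently, they span the space and have a linear dependence with all coefficients positive. This property is stable under small perturbations.

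\begin{lemma}[{Projection lemma \cite[Proposition~3.2]{Zie04}, \cite[Lemma~2.5]{SZ10}}]\label{lem:projection}
Let $\pi$ delete $M$ coordinates, and let $\bar a\in\R^M$ consist of the deleted coordinates of a vector $a$. Let $U$ be a nonempty proper face of $Q$, and let $a_1,\dots,a_p$ be outer normals of the facets containing it. If $\bar a_1,\dots,\bar a_p$ positively span $\R^M$, then $U$ is preserved.
\end{lemma}

In this situation, a positive dependence $\sum\lambda_i\bar a_i=0$ gives a functional $\ell=\sum\lambda_ia_i$ that depends only on the remaining coordinates and is maximized over $Q$ exactly on $U$.

\subsection{Shellings and Cubes}\label{sec:shell}

This subsection is needed only for Theorem~\ref{thm:positive}. Let $F_1,\dots,F_p$ be a \defn{shelling} of the boundary of a polytope of dimension at least two. A face of $F_i$ is \defn{new} at $F_i$ if it lies in no earlier facet. We use the following facts from~\cite{BM71} and~\cite[Chapter~8]{Zie95}.
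\begin{enumerate}
\item[(S1)] Any two distinct facets are the first and last facets of some shelling. The reverse of a shelling is a shelling.
\item[(S2)] For each $i$, there are a shelling $G_1,\dots,G_t$ of the boundary of $F_i$ and an index $s$ such that the faces of $F_i$ that are not new are the faces of $G_1,\dots,G_s$. Here $s=0$ if and only if $i=1$.
\item[(S3)] If $F_i$ is a simplex, then the faces that are new at $F_i$ form a Boolean interval, and so they induce a cube in the cover graph.
\end{enumerate}
Every ridge lies in exactly two facets. By (S1) and (S2), some ridge is therefore new at $F_i$ for each $i<p$, while the only face that is new at $F_p$ is $F_p$ itself.

\begin{theorem}[Gregor~\cite{Gre09}]\label{thm:gregor}
Let $H$ be a disjoint union of cubes of positive dimension, with at least four vertices. Let $M$ be any partition of its vertices into pairs. If $H\cup M$ is connected, then $H$ has a perfect matching $M'$ such that $M\cup M'$ is a Hamilton cycle.
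\end{theorem}

\section{Related Work}\label{sec:related}

\paragraph{Hamiltonian face lattices.}
Besides $3$-polytopes, the results of~\cite{BBM26} cover hypercubes, permutahedra, $B$-permutahedra, associahedra, cyclic polytopes, graph associahedra of chordal graphs, and quotientopes. Its authors name dimension four as a next step. Lauff~\cite{Lau26} partitions the face lattice of a simplicial polytope into cubes in two ways, using a shelling and its reverse. He then applies Theorem~\ref{thm:gregor}, which strengthens a theorem of Fink~\cite{Fin07}. His argument also covers shellable simplicial spheres. Our proof of Theorem~\ref{thm:positive} follows this plan. The additions are to subdivide the parts that belong to exceptional facets and to apply Gregor's theorem twice.

\paragraph{Projected deformed products.}
Deformed products were formalized by Amenta and Ziegler~\cite{AZ99}. Their projections include the neighborly cubical polytopes of Joswig and Ziegler~\cite{JZ00} and the projected products of polygons of Ziegler~\cite{Zie04} and of Sanyal and Ziegler~\cite{SZ10}. From these papers we take the projection lemma and the idea of deforming the edges of an even polygon according to their parity. Ziegler's $4$-polytopes already have many prism facets at each vertex, but these prisms overlap along edges, whereas our count needs edge-disjoint ones.

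The deformations in these papers are block triangular. Ours has entries on both sides of the diagonal, which lets us prescribe different facets. The entries have widely separated magnitudes, so that their signs decide which faces are preserved. The same device underlies the unions of rank-one oriented matroids of Lawrence and Weinberg~\cite{LW81}.

\section{Proofs}\label{sec:proofs}

Sections~\ref{sec:isolate}--\ref{sec:triangles} prove the main theorem.
\mainthm*
By Lemma~\ref{lem:excess}, the first assertion follows once we have found a pair $(X,Y)$ of excess at least three in some $d$-polytope.

\subsection{Isolating Faces}\label{sec:isolate}

Let $P\subset\R^d$ be a $d$-polytope, and let $\Ucal$ be a family of facets, each of which is a simple polytope. For $U\in\Ucal$, put $H_U=\aff U$. For each facet $R$ of $U$, choose a supporting hyperplane $H_{U,R}\ne H_U$ of $P$ that contains $R$. We call $H_{U,R}$ \defn{tight} if it meets $P$ exactly in $R$. Since $R$ is a ridge of $P$, there are infinitely many tight choices.

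Each of the hyperplanes $H_U$ and $H_{U,R}$ bounds a halfspace containing $P$. Let $P'$ be the intersection of all these halfspaces with some polytope $B$ that contains $P$ in its interior. A nonempty proper face $A$ of $U\in\Ucal$ is \defn{isolated} if every one of our hyperplanes that contains $A$ equals $H_U$ or $H_{U,R}$ for some $R\supseteq A$. If all choices are tight, then every such face that lies in only one member of $\Ucal$ is isolated.

\begin{lemma}[Isolated faces]\label{lem:isolate}
Every $U\in\Ucal$ is a facet of $P'$. An isolated face $A$ of $U$ lies in exactly $d-\dim A$ facets of $P'$. It has exactly one neighbor $A^+$ in $\Gamma(P')$ that is not a face of $U$, and
\[
\aff A^+=\bigcap_{R\supseteq A}H_{U,R}.
\]
\end{lemma}
\begin{proof}
We have $H_{U,R}\cap H_U=\aff R$, so the halfspaces of the $H_{U,R}$ cut out exactly $U$ inside $H_U$. As $P\subseteq P'$, it follows that $P'\cap H_U=U$.

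Since $U$ is simple, $A$ lies in $d-1-\dim A$ facets of $U$. Thus at most $d-\dim A$ of the hyperplanes defining $P'$ contain $A$. This is the least possible number, so all of them define facets of $P'$. The faces covering $A$ are obtained by omitting one of these hyperplanes, and such a face lies in $U$ unless $H_U$ is the omitted one. The faces covered by $A$ all lie in $U$.
\end{proof}

\subsection{A Two-Sided Deformation}\label{sec:deform}

Fix integers $N>D\ge4$ and put $M=N-D$. Let $\pi\colon\R^N\to\R^D$ delete the coordinates $3,\dots,M+2$. For an integer $t$, define $\varphi(t)=\max\{t^2-1,0\}$ and
\[
c(t)=\begin{cases}
-1&\text{if }t=-2,\\
+1&\text{if }t=-1,\\
(-1)^{t+D}&\text{if }t\ge2,\text{ or if }t=1\text{ and }D\text{ is even},\\
0&\text{otherwise.}
\end{cases}
\]
A real $N\times N$ matrix $K=(\kappa_{m,i})$ is \defn{signed} if $\kappa_{m,i}$ has sign $c(i-m)$ whenever $c(i-m)\ne0$. In particular, its diagonal is unrestricted. Let $K^\eps$ be the matrix with entries $\kappa_{m,i}\,\eps^{\varphi(i-m)}$.

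A set $J\subseteq[N]$ of size $D-1$ is \defn{admissible} if, for every $i\in[N]\setminus J$, the number of elements of $J$ below $i$ is either zero, or at least three and congruent to $D-1$ modulo two. We write $\Sigma(J)$ for the sum of the elements of $J$.

\begin{lemma}[Dominant entries]\label{lem:matrix}
Let $K$ be signed, let $J$ be admissible, and let $a_1,\dots,a_N$ be the columns of $K^\eps$.
\begin{enumerate}
\item[(a)] For all sufficiently small $\eps>0$, the vectors $\bar a_i$ with $i\notin J$ positively span $\R^M$.
\item[(b)] Suppose that $1,N\notin J$, and let $\ell=\sum_{i\notin J}\lambda_ia_i$ with all $\lambda_i>0$ and $\bar\ell=0$. For small $\eps$, the coordinates of $\ell$ satisfy $\ell_2>0>\ell_{M+3}$. As $\eps\to0$,
\[
-\ell_{M+3}/\ell_2=\Theta\bigl(\eps^{2\Sigma(J)+\gamma}\bigr),
\]
where $\gamma$ depends only on $N$ and $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
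Let $i_1<\dots<i_{M+1}$ be the elements of $[N]\setminus J$. Define
\[
g_1=0,\qquad g_{l+1}=g_l+(i_l-l-2)^2-(i_{l+1}-l-2)^2,
\]
and put $\psi(m,l)=g_l+(i_l-m-2)^2$. Expanding the squares gives
\begin{equation}\label{eq:monge}
\psi(m,l+1)-\psi(m,l)=2(l-m)(i_{l+1}-i_l).
\end{equation}
Multiply the column $a_{i_l}$ by $\eps^{g_l}$. Its entry in row $m+2$ becomes $\kappa_{m+2,i_l}\,\eps^{\psi(m,l)-1}$, with one extra factor $\eps$ if it is a diagonal entry.

Let $1\le m\le M$. By~\eqref{eq:monge}, the function $\psi(m,\cdot)$ takes its minimum exactly at $l=m$ and $l=m+1$. The number of elements of $J$ below $i_l$ is $i_l-l$. Hence admissibility gives
\begin{align*}
i_m-(m+2)&\in\{-2\}\cup\{t\ge1:t\equiv D-1 \pmod 2\},\\
i_{m+1}-(m+2)&\in\{-1\}\cup\{t\ge2:t\equiv D \pmod 2\}.
\end{align*}
The function $c$ is $-1$ on the first set and $+1$ on the second, and neither set contains zero.

Now divide row $m+2$ by $\eps^{\psi(m,m)-1}$, for each $m\in[M]$. As $\eps\to0$, the rescaled $M\times(M+1)$ submatrix converges. The $m$th row of the limit has a negative entry in column $m$, a positive entry in column $m+1$, and zeros elsewhere. So the limit has rank $M$, and its kernel is spanned by a positive vector. The same then holds for small $\eps$, which proves~(a). It also shows that $\lambda_{i_l}=\Theta(\eps^{g_l})$ if we normalize by $\lambda_{i_1}=1$.

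For~(b), we have $i_1=1$ and $i_{M+1}=N$. By~\eqref{eq:monge}, the function $\psi(0,\cdot)$ is strictly increasing and $\psi(M+1,\cdot)$ is strictly decreasing. Thus $\ell_2$ is dominated by the term with $l=1$, whose sign is $c(-1)=+1$. Likewise, $\ell_{M+3}$ is dominated by the term with $l=M+1$, whose sign is $c(D-3)=-1$. Their ratio has order $\eps^{g_{M+1}+(D-3)^2-1}$. Finally, summation by parts gives
\[
g_{M+1}=i_1^2-i_{M+1}^2+2(M+2)i_{M+1}-6i_1-2(i_2+\dots+i_M),
\]
and $i_2+\dots+i_M=\binom{N+1}2-1-N-\Sigma(J)$.
\end{proof}

We apply this lemma to the facet normals at a vertex of a deformed product. For even $n\ge6$, put
\[
v_1=(2,1),\qquad v_s=(1-s,1)\quad(2\le s\le n-1),\qquad v_n=\bigl(-\tfrac14,-\tfrac12\bigr).
\]
These vectors are in counterclockwise order, and cyclically consecutive ones are less than a half-turn apart. They are therefore the outer edge normals of the $n$-gon
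\[
C=\{x\in\R^2:\langle v_s,x\rangle\le\|v_s\|\text{ for all }s\}.
\]
With indices modulo $n$, they have the following properties.
\begin{enumerate}
\item[(C1)] For odd $s$, the second coordinate of $v_s$ is positive. For even $s$, its first coordinate is negative.
\item[(C2)] For every $s$, the second coordinate of $v_s+v_{s+1}$ is positive.
\end{enumerate}
When a copy of $C$ occupies the coordinates $i,i+1$, we give its odd edges the \defn{color} $i$ and its even edges the color $i+1$. When a segment occupies coordinate $i$, both its endpoints get the color $i$.

Suppose that $[N]$ is partitioned into \defn{groups}, each a singleton or a pair of consecutive numbers. For $\eta>0$ and $0<\eps\le1$, define $w_i\in\R^N$ by
\begin{equation}\label{eq:w}
(w_i)_m=\begin{cases}
0&\text{if $m$ is in the group of $i$,}\\
\eta\,c(i-m)\,\eps^{\varphi(i-m)}&\text{otherwise.}
\end{cases}
\end{equation}
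All entries have absolute value at most $\eta$, whatever the value of $\eps$.

For the rest of this subsection, let $N=3r+1$. Consider the simple polytope
\[
Q_0=I_0\times C_1\times I_1\times\dots\times C_r\times I_r,
\]
where the segment $I_j$ occupies coordinate $3j+1$, and $C_j$ is a copy of $C$ in the coordinates $3j-1,3j$. The groups are the coordinate sets of the factors. Each facet of $Q_0$ inherits a color from its factor, and each vertex lies in one facet of every color. The \defn{type} of a face is the set of colors that do not occur among the facets containing it.

Add $w_i$ to the outer normal of every facet of color $i$, keeping the right-hand sides. Fix $\eta$ so small that, for all $0<\eps\le1$, the resulting polytope $Q$ is combinatorially equivalent to $Q_0$. We describe faces of $Q$ by the corresponding faces of $Q_0$.

\begin{lemma}[Preserved facets]\label{lem:product}
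For all sufficiently small $\eps$, every face of $Q$ of admissible type is preserved by $\pi$, and so it is a facet of $\pi(Q)$.
\end{lemma}
\begin{proof}
Choose a vertex of the face. The normals at this vertex, ordered by color, are the columns of $K^\eps$ for a matrix $K$ that does not depend on $\eps$. Here we use that $\varphi$ vanishes on $\{-1,0,1\}$. The matrix $K$ is signed by~\eqref{eq:w} and (C1). Lemmas~\ref{lem:matrix}(a) and~\ref{lem:projection} show that the face is preserved, and its dimension is $D-1$. There are finitely many faces, so one bound on $\eps$ works for all of them.
\end{proof}

\subsection{Even Dimensions}\label{sec:even}

Let $d=2k+2$ with $k\ge1$. We use the polytope $Q$ with $D=d$, with $n=2k^2+2k+2$, and with $r$ large. Note that $n\ge6k$. Let $V$ be the number of vertices of $Q$, and put $P=\pi(Q)$.

For every tuple $1\le j_1<\dots<j_k\le r$, consider the faces
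\[
U=(C_{j_1}\times I_{j_1})\times C_{j_2}\times\dots\times C_{j_k}\times(\text{a vertex of each other factor}).
\]
The type of $U$ consists of three consecutive numbers followed by $k-1$ pairs of consecutive numbers, so it is admissible. Hence these faces form a family $\Ucal$ of simple facets of $P$. Each tuple gives $V/(2n^k)$ pairwise disjoint members.

Let $X_U$ consist of the $k$-faces of $U$ that are a product of an edge of the prism $C_{j_1}\times I_{j_1}$ and one edge of each of $C_{j_2},\dots,C_{j_k}$. Such a face determines the tuple, so it lies in no other member of $\Ucal$. Let $Y_U$ consist of the $(k+1)$-faces of $U$ that contain a member of $X_U$. They arise by enlarging the edge in the prism to one of its $n+2$ two-dimensional faces, or by enlarging one of the other edges to its polygon. Therefore
\[
|X_U|=3n^k,\qquad |Y_U|=(n+2)n^{k-1}+3(k-1)n^{k-1},
\]
and
\[
|X_U|-2|Y_U|=n^{k-1}(n-6k+2)\ge2n^{k-1}.
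\]

Construct $P'$ as in Section~\ref{sec:isolate}, with all choices tight. Put $X=\bigcup_UX_U$. Let $Y$ consist of all members of the sets $Y_U$ and all $(k-1)$-faces of members of $X$. There are at most $\binom N{k-1}V$ faces of the latter kind, because $Q$ is a simple $N$-polytope. Every $A\in X$ is isolated, so $\out(A)=1$ in $\Gamma(P')$ by Lemma~\ref{lem:isolate}. Consequently,
\begin{equation}\label{eq:even}
\exc(X,Y)=|X|-2|Y|\ge V\left(\frac1n\binom rk-2\binom{3r+1}{k-1}\right).
\end{equation}
This is at least three for large $r$. For $d=4$, we have $n=6$, and $r=13$ suffices. This is the example from the introduction.

\subsection{Odd Dimensions at Least Seven}\label{sec:odd}

Let $d=2k+3$ with $k\ge2$. We use the polytope $Q$ with $D=d+1$, with $n=2k^2+2k+2$, and with $r=(k+1)q+1$ for a large integer $q$. Again, $V$ is the number of vertices of $Q$.

Consider the $q^{k+1}$ tuples $(j_0,\dots,j_k)$ with $iq+2\le j_i\le(i+1)q+1$ for all $i$. The expression $3j_0+2(j_1+\dots+j_k)$ takes at most $dq$ values on them. So it takes one value $t$ on a set $\mathcal T$ of at least $q^k/d$ tuples. Any $k$ entries of a tuple in $\mathcal T$ determine the remaining one. Let $\Ucal$ consist of the $(d-1)$-dimensional faces
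\[
U=C_{j_0}\times\dots\times C_{j_k}\times(\text{a vertex of each other factor}),\qquad(j_0,\dots,j_k)\in\mathcal T.
\]
We show that one further projection turns all of them into facets.

Let $U^-$ and $U^+$ be the faces obtained from $U$ by enlarging the vertex of $I_{j_0-1}$, respectively of $I_{j_0}$, to the whole segment. Their types $J^-$ and $J^+$ are admissible and contain neither $1$ nor $N$. With $\sigma=3t-k-1$, which does not depend on $U$, we have
\[
\Sigma(J^-)=\sigma-2,\qquad\Sigma(J^+)=\sigma+1.
\]
Let $\ell^-$ and $\ell^+$ be the functionals from Lemma~\ref{lem:matrix}(b) that are maximized exactly on $U^-$ and $U^+$. The coordinates $2$ and $M+3$ are not deleted by $\pi$. Let $u\in\R^D$ have the entries $\eps^{2\sigma+\gamma}$ and $1$ in these two coordinates, and zeros elsewhere. Then
\[
\langle\ell^\pm,u\rangle=\ell^\pm_2\Bigl(\eps^{2\sigma+\gamma}-\Theta\bigl(\eps^{2\Sigma(J^\pm)+\gamma}\bigr)\Bigr).
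\]
For small $\eps$, we get $\langle\ell^-,u\rangle<0<\langle\ell^+,u\rangle$ for all $U\in\Ucal$ simultaneously.

Some positive combination of $\ell^-$ and $\ell^+$ therefore vanishes on $u$, and it is maximized exactly on $U^-\cap U^+=U$. Moreover, $u$ is not parallel to $\pi(U)$, since $\ell^+$ is constant on $U$. Thus $U$ is preserved by $\pi$ followed by the projection along $u$. The image of $Q$ is a $d$-polytope $P$, and $\Ucal$ is a family of simple facets of $P$.

Let $X_U$ consist of the $k$-faces of $U$ that use an edge in $k$ of the polygons and a vertex in the remaining one. Such a face determines the tuple in $\mathcal T$, so it lies in no other member of $\Ucal$. Define $Y_U$, $X$, $Y$, and $P'$ as in Section~\ref{sec:even}. A member of $Y_U$ either uses an edge in every polygon, or uses one whole polygon, one vertex, and $k-1$ edges. Hence
\[
|X_U|-2|Y_U|=(k+1)n^{k+1}-2\bigl(n^{k+1}+k(k+1)n^k\bigr)\ge2n^k,
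\]
where we used $k\ge2$. Each tuple gives $V/n^{k+1}$ members of $\Ucal$. As in~\eqref{eq:even}, we obtain
\[
\exc(X,Y)\ge V\left(\frac{2q^k}{dn}-2\binom{3r+1}{k-1}\right),
\]
which is at least three for large $q$.

\subsection{Dimension Five}\label{sec:five}

A simple $4$-polytope has fewer than twice as many edges as $2$-faces, so the edges of a facet alone do not give a positive excess here. We will also count its $3$-faces, and arrange that many faces $A$ have the same outside neighbor $A^+$.

Let $n=14$. For a fixed small $\tau>0$, the polytope
\[
Z=\{(x,h)\in\R^2\times\R:\ \langle v_s,x\rangle+(-1)^sh\le\|v_s\|\text{ for all }s,\ \ |h|\le\tau\}
\]
is combinatorially a prism over $C$. Its $n$ \defn{sides} have normals $(v_s,(-1)^s)$, and its two \defn{bases} have normals $(0,0,\pm1)$. Let $T$ be the base $h=\tau$. The $n/2$ sides with even $s$ are pairwise disjoint quadrilaterals. We call the following facets of $Z\times C$ \defn{good}:
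\[
E\times C\ \ (E\text{ an even side}),\qquad T\times C,\qquad Z\times e\ \ (e\text{ an edge of }C).
\]

Let $r=157$, $N=4r$, and $D=5$, and take the pairs $\{1,2\},\{3,4\},\dots$ as the groups in~\eqref{eq:w}. We work in $\R^N\times\R^r$, with coordinates $x_1,\dots,x_N,h_1,\dots,h_r$. Start from the product
\[
(Z_1\times C_1)\times\dots\times(Z_r\times C_r),
\]
where $Z_j$ is a copy of $Z$ in the coordinates $x_{4j-3},x_{4j-2},h_j$, and $C_j$ is a copy of $C$ in the coordinates $x_{4j-1},x_{4j}$. We call $Z_j\times C_j$ the $j$th \defn{level}. With a further parameter $\delta$, change the outer normals as follows.
\begin{enumerate}
\item Add $w_i$ for every edge of $C_j$ of color $i$. Add $\frac12w_{4j-3}$ for every side of $Z_j$, and add $w_{4j-2}-\frac12w_{4j-3}$ for both bases of $Z_j$.
\item In the coordinate $h_j$, add $\delta$ for every edge of $C_j$, and add $-\delta^2$ for every facet from a level other than $j$.
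\end{enumerate}
Fix $\eta<1$ so small that the resulting polytope $Q$ has the combinatorial type of the product whenever $0<\eps\le1$ and $0\le\delta\le\eta$. A \defn{copy} is a face of $Q$ that uses one whole level and a vertex of every other level. Two distinct copies share at most one vertex. We project to $\R^5$ by deleting $x_3,\dots,x_{N-3}$ and all $h_j$.

\begin{lemma}[Good facets]\label{lem:good}
If first $\eps>0$ and then $\delta>0$ are chosen sufficiently small, then every good facet of every copy is preserved.
\end{lemma}
\begin{proof}
Fix a copy of level $j$. Let $b_1,\dots,b_p$ be the normals of the facets of $Q$ that contain it. They come from one vertex of each level $l\ne j$. Let $W$ be the hyperplane $h_j=0$ in the space $\R^{N-5}\times\R^r$ of deleted coordinates.

First let $\delta=0$. We claim that $\bar b_1,\dots,\bar b_p$ positively span $W$. The chosen vertex of $Z_l$ lies in two sides $s,s+1$ and one base. Add the normals of the two sides. Also add the normal of the base to that of the side $s'\in\{s,s+1\}$ whose $h_l$-coordinate has the opposite sign. In both sums all $h$-coordinates vanish, and the sums are
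\[
(v_s+v_{s+1})+w_{4l-3}\qquad\text{and}\qquad v_{s'}+w_{4l-2},
\]
with the vectors $v$ placed in the coordinates $x_{4l-3},x_{4l-2}$. Take these as columns $4l-3$ and $4l-2$ of a matrix, and take the two normals from $C_l$ as columns $4l-1$ and $4l$. Fill the remaining four columns in the same way from any vertex of level $j$.

This matrix is $K^\eps$ for a signed matrix $K$. Indeed, $c(1)=0$ because $D$ is odd, so the only sign conditions inside a group are those supplied by (C1) and (C2). The set $J=\{4j-3,\dots,4j\}$ is admissible. By Lemma~\ref{lem:matrix}(a), for small $\eps$ the cone generated by the $\bar b_i$ contains $\R^{N-5}\times\{0\}$. For each $l\ne j$, it also contains vectors whose only nonzero $h$-coordinate is $h_l=1$, respectively $h_l=-1$. This proves the claim. We now fix an $\eps$ that works for all copies.

Next let $\delta>0$. A good facet of the copy lies in exactly one further facet of $Q$. The normal $a$ of that facet has $h_j$-coordinate $\theta\in\{1,\delta\}$, while every $b_i$ has $h_j$-coordinate $-\delta^2$. So the vectors
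\[
\bar b_i+(\delta^2/\theta)\,\bar a\qquad(1\le i\le p)
\]
lie in $W$. As $\delta\to0$, they converge to the vectors of the claim, so they positively span $W$ for small $\delta$. Since $\bar a$ and $\bar b_1$ lie on opposite sides of $W$, the vectors $\bar a,\bar b_1,\dots,\bar b_p$ positively span the whole space. Lemma~\ref{lem:projection} completes the proof.
\end{proof}

Let $P\subset\R^5$ be the image of $Q$. All good facets of copies are facets of $P$. Let $\Ucal$ consist of those of the form $E\times C$. The members of $\Ucal$ in one copy are pairwise disjoint. If a facet $R$ of $U\in\Ucal$ lies in a second good facet $G$ of the same copy, choose $H_{U,R}=\aff G$. Otherwise, make a tight choice. Let $P'$ be the resulting polytope.

Every proper face $A$ of $U\in\Ucal$ of positive dimension is isolated. To see this, note that each of our hyperplanes meets $P$ in a good facet or in a facet of a member of $\Ucal$. If this face contains $A$, it belongs to the same copy as $U$. It is then $U$, a facet of $U$, or another good facet $G$. In the last case $G\cap U$ is a facet $R$ of $U$, because the copy is a simple polytope, and the hyperplane is $H_{U,R}$.

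Each $U=E\times C$ has $8n$ edges, $5n+4$ two-dimensional faces, and $n+4$ three-dimensional faces. We call the following $2n+1$ faces of $U$ \defn{special}:
\[
(E\cap T)\times v,\qquad E\times e,\qquad(E\cap T)\times C,
\]
where $v$ is a vertex and $e$ is an edge of $C$. If $A$ is special, then every facet of $U$ containing $A$ lies in $T\times C$ or in some $Z\times e$. By Lemma~\ref{lem:isolate}, the face $A^+$ then depends only on the copy and on $v$ or $e$, but not on $E$. So the special faces in one copy have at most $2n+1$ distinct neighbors $A^+$ in total.

Let $X$ consist of all edges and all $3$-faces of the members of $\Ucal$. No face is counted twice, as two members share at most a vertex. Let $Y$ consist of the members of $\Ucal$, their vertices, their $2$-faces, and the faces $A^+$ for all special $A$. Then $\out(A)=0$ for special $A$, and $\out(A)\le1$ for the other $7n+3$ members of $X$ in each $U$. Leaving aside the vertices and the faces $A^+$, each $U$ contributes at least
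\[
2(9n+4)-2(5n+5)-(7n+3)=n-5
\]
to the excess. Including the faces $A^+$, each copy therefore contributes at least
\[
\tfrac n2(n-5)-2(2n+1)=5.
\]
Let $V$ be the number of vertices of $Q$. A copy has $2n^2=392$ vertices, so there are $157V/392$ copies. Hence
\[
\exc(X,Y)\ge\frac{5\cdot157}{392}\,V-2V=\frac V{392}\ge3.
\]
This proves the first assertion of Theorem~\ref{thm:main} in all dimensions $d\ge4$.

\subsection{Triangular Faces and Long Paths}\label{sec:triangles}

For the second assertion of Theorem~\ref{thm:main}, take $d=4$ in Section~\ref{sec:even}. We choose the hyperplanes so that every edge of $P'$ lies in exactly three facets. The polar of $P'$ then has only triangular $2$-faces, and it has the same cover graph.

Start with the hyperplanes $H_U$, and choose the tight hyperplanes $H_{U,R}$ one at a time. We require that $H_{U,R}$ contains no line that is an intersection of earlier hyperplanes, except for lines in $\aff R$. This is possible because each line not contained in $\aff R$ excludes at most one choice. Finally, let $B$ be a large simplex whose facet hyperplanes are also chosen one at a time, each containing no line that is an intersection of earlier hyperplanes.

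The edges of members of $\Ucal$ are isolated, so they lie in three facets. Suppose that some other edge $e$ of $P'$ lies in four facets. It lies in no $H_U$, since $P'\cap H_U=U$. The normal cone of $e$ is a cone over a polygon, so any three of the four facet hyperplanes intersect exactly in the line $\aff e$. By our rule, the one chosen last must be some $H_{U,R}$ with $e\subset\aff R\subset H_U$. This contradiction completes the proof of Theorem~\ref{thm:main}.

\fractioncor*
\begin{proof}
Take $P$, $P'$, $X$, and $Y$ from the construction in dimension $d$. The members of $X$ are faces of $P$ of dimension between $1$ and $d-2$, and we may assume that every member of $Y$ has a neighbor in $X$. We have $P'\ne P$, because a tight hyperplane through an isolated face defines a facet of $P'$ but not of $P$.

Choose an interior point $x$ of $P'$ outside $P$. Intersect $P'$ with a simplex that has $x$ as a vertex and contains $P$ in its interior, and then truncate $x$ slightly. This only changes the choice of $B$, so the excess is still at least three. Now $P'$ has two vertices outside $P$ that each lie in exactly $d$ facets. Its polar $P^\ast$ therefore has two simplex facets that contain no face dual to a member of $X$.

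Glue $m$ projective copies of $P^\ast$ in a row along these facets, by connected sums~\cite[Section~3.2]{RG96}. The proper faces of the resulting polytope $P_m$ are those of the summands, except that the glued facets are removed and their boundaries are identified. In particular, $|\Lcal(P_m)|\le m|\Lcal(P^\ast)|$. The $m$ copies of $X$ remain disjoint, and their members keep their neighbors. So the unions of the copies of $X$ and of $Y$ have excess at least $3m$. By Lemma~\ref{lem:excess}, every path misses at least $m/2$ faces, and we can take $\alpha_d=1/(2|\Lcal(P^\ast)|)$.
\end{proof}

\subsection{Many Exceptional Facets}\label{sec:positive}

We first put Gregor's theorem in a symmetric form.

\begin{lemma}[Two cube partitions]\label{lem:two}
Let $H$ and $H'$ be graphs on the same set of at least four vertices, each a disjoint union of cubes of positive dimension. If $H\cup H'$ is connected, then there are perfect matchings $M\subseteq H$ and $M'\subseteq H'$ whose union is a Hamilton cycle.
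\end{lemma}
\begin{proof}
Form a bipartite multigraph whose nodes are the cubes of $H$ and the cubes of $H'$. Each vertex gives one edge, joining the two cubes that contain it. This multigraph is connected and all its degrees are even, so it has an Euler tour. Pairing consecutive edges of the tour at the cubes of $H$ gives a partition $M_0$ of the vertices into pairs. Each pair lies in one cube of $H$, and $H'\cup M_0$ is connected.

By Theorem~\ref{thm:gregor}, some perfect matching $M'\subseteq H'$ forms a Hamilton cycle with $M_0$. Then $H\cup M'$ is connected, and a second application of Theorem~\ref{thm:gregor} gives $M$.
\end{proof}

\positivethm*
\begin{proof}
All ridges are simplices, so every facet is a simplicial polytope. By (S1), choose a shelling $F_1,\dots,F_p$ with $F_1=F$ and $F_p=G$. We partition $\Lcal(P)$ into blocks, starting with the block $\{F_p,P\}$.

Let $i<p$. If $F_i$ is a simplex, its new faces form one block. This block induces a cube by (S3), and it contains $F_i$ and a ridge of $P$.

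If $F_i$ is not a simplex, take $G_1,\dots,G_t$ and $s$ from (S2). We have $s<t$, because some ridge is new at $F_i$. For each $l$ with $s<l<t$, take as a block the faces that are new at $G_l$ in the shelling of the boundary of $F_i$. By Section~\ref{sec:shell}, applied to the simplicial polytope $F_i$, this block induces a cube of positive dimension. The remaining new faces of $F_i$ form the block $\{G_t,F_i\}$.

Let $H$ be the union of the cubes induced by all these blocks. Every block other than $\{G,P\}$ contains a ridge of $P$. Define $H'$ in the same way from the reverse shelling. Every block of $H'$ other than $\{F,P\}$ contains a ridge.

A ridge of a simplex facet $F_i$ is new at $F_i$ in one of the two shellings, so it shares a block with $F_i$. By the hypotheses, all simplex facets and all ridges therefore lie in one component of $H\cup H'$. Every face other than $P$ lies in a block that contains a ridge, and $P$ shares a block with $G$. Thus $H\cup H'$ is connected, and Lemma~\ref{lem:two} gives a Hamilton cycle. The two-element blocks $\{G,P\}$ and $\{F,P\}$ are necessarily edges of $M$ and $M'$, respectively.
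\end{proof}

\disjointcor*
\begin{proof}
No ridge lies in two facets that are not simplices, so the first hypothesis of Theorem~\ref{thm:positive} holds. The dual graph is connected. For the second hypothesis, it therefore suffices to show that the neighbors of a facet $F$ that is not a simplex can be joined to each other through simplex facets.

Suppose first that two facets of $F$ share a $(d-3)$-face $A$. The facets of $P$ containing $A$ form a cycle in the dual graph, and all of them except $F$ are simplices. Removing $F$ from this cycle leaves a path between the two corresponding neighbors of $F$. The general case follows because the dual graph of $F$ is connected.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:conclusion}

All $d$-polytopes have Hamiltonian face lattices precisely when $d\le3$. In each higher dimension, the conjecture already fails for a $2$-factor, although a perfect matching always exists. On the positive side, the shelling method tolerates any number of exceptional facets, provided that the simplex facets cover the ridges and remain connected.

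Our counterexamples are very large. In dimension four, we start from a product with $2^{14}\cdot6^{13}$ vertices. We do not know how small a counterexample can be.

It remains to decide which natural classes of polytopes have Hamiltonian face lattices. Cubical polytopes are an interesting test, because a $3$-cube has exactly twice as many edges as $2$-faces, so the count from the introduction just fails. We also do not know whether the connectivity hypothesis in Theorem~\ref{thm:positive} can be dropped. Finally, Corollary~\ref{cor:fraction} leaves open whether, in each fixed dimension, the cover graph always has a cycle through a fixed positive fraction of the faces.

\begin{thebibliography}{BBM+26}

\bibitem[AZ99]{AZ99}
N.~Amenta and G.~M. Ziegler.
Deformed products and maximal shadows of polytopes.
In \emph{Advances in Discrete and Computational Geometry}, Contemp. Math. 223, pages 57--90. AMS, 1999.

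\bibitem[BBM+26]{BBM26}
N.~Behrooznia, S.~Brenner, A.~Merino, T.~M\"utze, C.~Rieck, and F.~Verciani.
Listing faces of polytopes.
In \emph{Proceedings of SODA 2026}, pages 6212--6222. SIAM, 2026. Full version: arXiv:2412.02584.

\bibitem[BM71]{BM71}
H.~Bruggesser and P.~Mani.
Shellable decompositions of cells and spheres.
\emph{Math. Scand.} 29 (1971), 197--205.

\bibitem[Cha00]{Cha00}
M.~K. Chari.
On discrete Morse functions and combinatorial decompositions.
\emph{Discrete Math.} 217 (2000), 101--113.

\bibitem[Fin07]{Fin07}
J.~Fink.
Perfect matchings extend to Hamilton cycles in hypercubes.
\emph{J. Combin. Theory Ser. B} 97 (2007), 1074--1076.

\bibitem[Gre09]{Gre09}
P.~Gregor.
Perfect matchings extending on subcubes to Hamiltonian cycles of hypercubes.
\emph{Discrete Math.} 309 (2009), 1711--1713.

\bibitem[JZ00]{JZ00}
M.~Joswig and G.~M. Ziegler.
Neighborly cubical polytopes.
\emph{Discrete Comput. Geom.} 24 (2000), 325--344.

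\bibitem[Lau26]{Lau26}
R.~Lauff.
The face lattice of any simplicial polytope is Hamiltonian.
arXiv preprint, September 2026.

\bibitem[LW81]{LW81}
J.~Lawrence and L.~Weinberg.
Unions of oriented matroids.
\emph{Linear Algebra Appl.} 41 (1981), 183--200.

\bibitem[M\"ut23]{Mut23}
T.~M\"utze.
Combinatorial Gray codes---an updated survey.
\emph{Electron. J. Combin.} 30(3) (2023), DS26.

\bibitem[RG96]{RG96}
J.~Richter-Gebert.
\emph{Realization Spaces of Polytopes}.
Lecture Notes in Mathematics 1643. Springer, 1996.

\bibitem[SZ10]{SZ10}
R.~Sanyal and G.~M. Ziegler.
Construction and analysis of projected deformed products.
\emph{Discrete Comput. Geom.} 43 (2010), 412--435. arXiv:0710.2162.

\bibitem[Tut52]{Tut52}
W.~T. Tutte.
The factors of graphs.
\emph{Canad. J. Math.} 4 (1952), 314--328.

\bibitem[Zie95]{Zie95}
G.~M. Ziegler.
\emph{Lectures on Polytopes}.
Graduate Texts in Mathematics 152. Springer, 1995.

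\bibitem[Zie04]{Zie04}
G.~M. Ziegler.
Projected products of polygons.
\emph{Electron. Res. Announc. Amer. Math. Soc.} 10 (2004), 122--134. arXiv:math/0407042.

\end{thebibliography}
\end{document}
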